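\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Sharp asymptotics for the number of Pareto optimal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the number of Pareto optima of a combinatorial problem with $d\ge2$ random linear
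objectives. A point of $\R^d$ \emph{dominates} another point if it is not larger in any coordinate. A point of a finite
set is \emph{Pareto optimal} if no other point of the set dominates it. In the classical case of $m$ independent
uniform points of $[0,1]^d$, the expected number of Pareto optima is asymptotic to
\[
\frac{(\ln m)^{d-1}}{(d-1)!},
\]
see \cite{BS}.

In combinatorial optimization the points are strongly dependent. Each of $m$ elements has a random cost
$c(e)\in[0,1]^d$, and the points are the sums $c(T)=\sum_{e\in T}c(e)$, where $T$ runs over a family of feasible sets.
For independent costs with bounded densities, Beier, R\"oglin and V\"ocking \cite{BRV} bounded the expected number of
Pareto optima by $O(m^2)$ when $d=2$. R\"oglin and Teng \cite{RT} gave a polynomial bound for every fixed $d$, and
Moitra and O'Donnell \cite{MO} improved it to
\begin{equation}\label{MO}
O\big(m^{2d-2}\big).
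\end{equation}
Higher moments and the dependence on the densities were treated by Brunsch and R\"oglin \cite{BR}.

We consider the multiobjective minimum spanning tree problem. The edges of the complete graph $K_n$ receive independent
costs, uniform on $[0,1]^d$, and
\[
\cN_n=\#\{\text{Pareto optimal spanning trees of }K_n\}.
\]
This is the size of the output of any algorithm that solves the problem exactly.

For worst-case costs all $n^{n-2}$ trees can be Pareto optimal \cite{HR}. For random costs and one objective, the
optimal value tends to $\zeta(3)$ by Frieze's theorem \cite{Fr}. For two objectives the first-order shape of the Pareto
front was studied by Frieze and Tkocz \cite{FT}. Much less is known about the number of points on the front. The bound
\eqref{MO} gives $\E\cN_n=O(n^{4d-4})$. Goyal and Rademacher \cite{GR} proved a lower bound of order $n^{d-1}$, for
specially chosen cost distributions that depend on the edge. We know of no result that determines the exponent of
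$\E\cN_n$, even for $d=2$.

We prove that, for every fixed $d\ge2$,
\[
\cN_n=(C_d+o(1))\,n^{2d-2}
\]
in mean and in probability, with an explicit constant $C_d$; see Theorem \ref{main}.

Each Pareto optimal tree is close to a minimum spanning tree for some weighted sum $\lambda\cdot c$ of the objectives.
After a suitable normalization, the directions $\lambda$ fall into three regions:\\
(i) $\min_i\lambda_i\ge\ln n$,\\
(ii) $\min_i\lambda_i$ lies between a negative power of $\ln n$ and $\ln n$,\\
(iii) $\min_i\lambda_i$ is smaller still.\\
In region (i), a unit volume in the variables $\ln\lambda_i$ carries of the order of $(n^2/\ln n)^{d-1}$ Pareto optimal
trees (Theorem \ref{local}). The volume of this region is of order $(\ln n)^{d-1}$, so the logarithms cancel. Region
(ii) is too thin to contribute, and region (iii) is negligible by Theorem \ref{crude}.

The local count comes from the trees that differ from a minimum spanning tree by about $\ln n$ almost neutral
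exchanges of edges. We count these trees by an exponential change of measure followed by a local limit theorem, and we
show that at the scale $(\ln n)/n$ their costs form a Poisson process.

Several ingredients have known origins. The combination of tilting with a local limit theorem goes back to Cram\'er and
to \cite{BaRa}; see \cite[Section 3]{GKPZ} for its use in pointwise estimates of convolution powers. The role of almost
neutral items is known from the random knapsack problem \cite{Lu,GM}. The excess of an edge over a minimum spanning
tree was studied in \cite{ABL}. Our treatment of linearly dependent tuples in factorial moments follows the proofs of
the local random energy model conjecture \cite{BCMN,BK}. Section 2 is a localized form of the witness method of
\cite{BRV,MO,BR}.

\smallskip
Throughout, $d$ is fixed, $n$ is large, and
\[
k=d-1,\qquad \ell=\ln n,\qquad D=\ell^{1/2},\qquad \eps_0=\ell^3/n .
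\]
For a vector $y$, $|y|$ is the maximum norm and $y'$ is the vector of the first $k$ coordinates. The letters $C$ and
$\kappa$ denote large and small positive constants, which may change from line to line. An event is
\emph{overwhelming} if it fails with probability $O(n^{-A})$ for every $A$. It is \emph{typical} if it fails with
probability $O(\ell^{-A})$ for every $A$. Almost surely, distinct sets have distinct costs in every coordinate, and we
use this without comment.

\section{Arbitrary families of sets}

We begin with a bound that uses no structure of the feasible sets. It will control the exceptional events of Section 3.

\begin{proposition}\label{box}
Let $\cF$ be a family of subsets of equal size of an $m$-element set, and let the costs be independent and uniform on
$[0,1]^d$. Let $B_i=(a_i,b_i)$, $2\le i\le d$, be intervals of length at least $1$. Let $Z$ be the number of Pareto
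optimal $T\in\cF$ with $c_i(T)\in B_i$ for all $i\ge2$. Then
\[
(\E Z^2)^{1/2}\le C\,m^k\prod_{i=2}^d|B_i|,
\]
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
For $1\le i\le d$, a set $A$ of elements and thresholds $u=(u_{i+1},\dots,u_d)$, put
\[
\cF(A,u)=\{T\in\cF:\ T\cap A=\emptyset,\ c_l(T)<u_l\ \text{for } l>i\}.
\]
Let $Z_i(A,u)$ count the members $T$ of this family that are Pareto optimal in it for the first $i$ objectives and
satisfy $c_l(T)\in B_l$ for $2\le l\le i$. Thus $Z=Z_d(\emptyset)$ and $Z_1\le1$.

Let $\Phi_A\ge0$ be functions of the costs that increase with $A$, and suppose that $\Phi_A$ does not depend on the
costs of the elements of $A$. We claim that for $i\ge2$
\begin{equation}\label{rec}
\E\big[Z_i(A,u)\Phi_A\big]\le \E\big[Z_{i-1}(A,(b_i,u))\Phi_A\big]
+\sum_{e\notin A}\int_{B_i}\E\big[Z_{i-1}(A\cup e,(t,u))\,\Phi_{A\cup e}\big]\,dt .
\end{equation}
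Let $T$ be counted by $Z_i(A,u)$. Among the members of $\cF(A,u)$ that beat $T$ in each of the first $i-1$ objectives,
let $W$ have the least $c_i$. Then $c_i(W)>c_i(T)$. If $W$ does not exist or $c_i(W)\ge b_i$, then $T$ is counted by
$Z_{i-1}(A,(b_i,u))$.

Otherwise take $e\in W\setminus T$. Let $U=U(T,e)$ be the least value of $c_i$ on the members that contain $e$ and beat
$T$ in the first $i-1$ objectives. Then $U=c_i(W)\in B_i$, and $T$ is counted by $Z_{i-1}(A\cup e,(U,u))$. Given all
cost entries other than $c_i(e)$, the variable $U$ is a translate of $c_i(e)$, so its density is at most $1$. Neither
$\Phi_{A\cup e}$ nor, for fixed $t$, the event that $T$ is counted by $Z_{i-1}(A\cup e,(t,u))$ depends on $c_i(e)$.
Integrating in $c_i(e)$ and summing over $T$ and $e$ proves \eqref{rec}. By iteration,
\begin{equation}\label{weighted}
\E[Z\Phi_\emptyset]\le\prod_{i=2}^d(1+m|B_i|)\,\max_{|A|\le k}\E\Phi_A .
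\end{equation}

Now let $\Phi_A$ count the $T\in\cF$ that are Pareto optimal among the members with the same intersection with $A$, and
satisfy $a_i-|A|<c_i(T\setminus A)<b_i$ for $i\ge2$. These functions have the required properties, and
$\Phi_\emptyset=Z$. Each $\Phi_A$ is a sum of $2^{|A|}$ variables of the same type as $Z$. So \eqref{weighted} with
$\Phi\equiv1$ gives $\E\Phi_A\le2^k\prod_i(1+m(|B_i|+k))$ for $|A|\le k$. A second application of \eqref{weighted}
finishes the proof.
\end{proof}

By symmetry, any coordinate can play the role of the first one. The proposition gives $\E\cN_n^2\le n^C$. By the
Cauchy--Schwarz inequality, the complement of an overwhelming event therefore contributes $O(n^{-A})$ to $\E\cN_n$,
for every $A$.

\section{Spanning trees of the complete graph}

\subsection{Main results}

For $s>0$ put
\[
\cI(s)=\int_0^1 q^{1-s}\Big(\ln\frac1{1-q}\Big)^{s}dq .
\]

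\begin{theorem}[Number of Pareto optimal trees]\label{main}
For every $d\ge2$ we have $\E\big|\,n^{-(2d-2)}\cN_n-C_d\big|\to0$ as $n\to\infty$, where
\[
C_d=\frac1{(d-1)!}\left(\frac{\pi^2d}{6(d^2-1)}\;\cI\Big(1-\frac1d\Big)\,\cI\Big(1+\frac1d\Big)\right)^{d-1}.
\]
\end{theorem}

\begin{corollary}
For two objectives, $\cN_n/n^2\to\frac{\pi^2}9\,\cI(\frac12)\,\cI(\frac32)\approx1.148$ in mean and in probability.
\end{corollary}

We deduce Theorem \ref{main} from two statements about the location of the trees on the front. A \emph{direction} is a
non-zero vector $\lambda\in[0,\infty)^d$, taken up to a positive factor. Unless stated otherwise it is normalized by
\[
\prod_{i=1}^d\bar\lambda_i=n,\qquad \bar\lambda_i=\max(\lambda_i,1).
\]
We put
\[
w=\lambda\cdot c,\qquad z_i=\bar\lambda_ic_i,\qquad \alpha_i=\min(\lambda_i,1),\qquad
h(\lambda)=\min_T\lambda\cdot c(T).
\]
We call $w$ the \emph{weight}, and the trees of weight $h(\lambda)$ \emph{$\lambda$-minimal}. Note that
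$w=\sum_i\alpha_iz_i$ and $|z(e)|\le\max(1,w(e))$. To each tree $T$ we assign a direction $\lambda(T)$ that minimizes
$\lambda\cdot c(T)/h(\lambda)$. Any measurable choice will do.

For $r\in(0,2]^k$ let $\lambda(r)$ be the normalized multiple of $(r,1)$. With $\alpha_i=\alpha_i(r)$, define
\[
Q(r)=\Big\{\tilde r:\ |\tilde r_i-r_i|\le\frac{Dr_i}{n\alpha_i},\ i\le k\Big\},\qquad
\sigma(dr)=\frac{dr}{\mathrm{vol}\,Q(r)}=\Big(\frac n{2D}\Big)^k\prod_{i\le k}\alpha_i\frac{dr_i}{r_i}.
\]
Let $N(r)$ be the number of Pareto optimal trees $T$ such that $\lambda(T)$ is proportional to $(\tilde r,1)$ for some
$\tilde r\in Q(r)$.

\begin{theorem}[Degenerate directions and truncation]\label{crude}
There are $A_0,B_0\ge1$, depending only on $d$, with the following properties. Put $\delta=\ell^{-A_0}$,
$M_n=n^k\ell^{B_0}$ and $\cR=\{r\in(0,2]^k:\min_i\lambda_i(r)\ge\delta\}$.\\
1) The expected number of Pareto optimal trees with $\min_i\lambda_i(T)\le2\delta$ is $o(n^{2k})$.\\
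2) $\E\int_\cR(N(r)-M_n)_+\,\sigma(dr)=o(n^{2k})$.
\end{theorem}

To a vector $(\lambda_1,\dots,\lambda_k)\in[0,\infty]^k$ we attach
\begin{equation}\label{slice}
\Delta_t=\Big\{z'\in\prod_{i\le k}[0,\bar\lambda_i]:\ \sum_{i\le k}\alpha_iz_i\le t\Big\},\qquad
g(t)=\mathrm{vol}\,\Delta_t,\qquad G(t)=\int_0^tg(s)\,ds .
\end{equation}
We have $[0,\min(1,t/k)]^k\subset\Delta_t\subset[0,\max(1,t)]^k$, and hence $G(t)\ge t-k$. Let $q(a)$ be the largest
root of $1-q=e^{-aq}$. Let $\varpi$ be the probability measure with distribution function $q(G(t))^2$, and let $\nu_t$
be the law of the difference of two independent uniform points of $\Delta_t$. Put
\begin{equation}\label{const}
\rho=\frac12\int g\,d\varpi,\qquad \nu=\frac1{2\rho}\int\nu_t\,g(t)\,\varpi(dt),\qquad
\Gamma=\frac\rho2\int\xi\xi^{\mathsf T}\nu(d\xi),\qquad \beta=\frac{\pi^2\rho}{6k}.
\end{equation}
The probability measure $\nu$ is symmetric, has a density and all moments, and charges every neighbourhood of $0$. In
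particular $\Gamma$ is positive definite.

\begin{theorem}[Local asymptotics]\label{local}
Let $r=r_n\in\cR$ be a sequence, or a subsequence, along which $(\lambda_1(r),\dots,\lambda_k(r))$ converges in
$[0,\infty]^k$. Let $\beta$ and $\Gamma$ be attached to the limit by \eqref{const}. Then
\[
\E\left|\frac{\min(N(r),M_n)}{(2Dn/\ell)^k\,\alpha_1\cdots\alpha_k}-\beta^k\det\Gamma\right|\to0 .
\]
\end{theorem}

\subsection{Properties of Pareto optimal trees}

We use three standard facts about spanning trees $T$ and $\tilde T$.
\begin{itemize}
\item[(E1)] There is a bijection $e\mapsto f$ from $\tilde T\setminus T$ to $T\setminus\tilde T$ such that each $T+e-f$
is a tree \cite{Bru}.
\item[(E2)] For every $e\in\tilde T\setminus T$ there is $f\in T\setminus\tilde T$ such that both $T+e-f$ and
$\tilde T-e+f$ are trees \cite{Bru}.
\item[(E3)] If $T$ and $\tilde T$ lie on a face of dimension at most $d$ of the spanning tree polytope, then
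$|\tilde T\setminus T|\le d$. Indeed, the edges of this polytope are single exchanges, and the diameter of a $0/1$
polytope is at most its dimension \cite{Nad}.
\end{itemize}

For a tree $T$ let $\gamma=\min_\lambda\lambda\cdot c(T)/h(\lambda)\ge1$ and $\hat c=c(T)/\gamma$. Then
$\lambda\cdot\hat c\ge h(\lambda)$ for all directions, with equality at $\lambda(T)$. By separation,
\begin{equation}\label{proj}
\hat c=\big(\text{a convex combination of costs of $\lambda(T)$-minimal trees}\big)+v,\qquad v\ge0,
\end{equation}
and $v=0$ if all coordinates of $\lambda(T)$ are positive.

For a direction $\lambda$ let $\mu=\mu(\lambda)$ be the vector of powers of two with $\mu_i\le\bar\lambda_i<2\mu_i$.
Only $O(\ell^k)$ vectors $\mu$ occur. Let $\cG_\mu(R)$ be the graph of the edges with $\mu_ic_i(e)\le R$ for all $i$.
For $1\le R\le\ell^C$ it is a binomial random graph with edge probability between $R/n$ and $(2R)^d/n$.

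\begin{lemma}\label{apriori}
With overwhelming probability the following holds for all directions $\lambda$.\\
1) The edges of every $\lambda$-minimal tree $T$ have weight at most $2d\ell^2$, and
$n\ell^{-C}\le z_i(T)\le n\ell^C$ for all $i$.\\
2) If $T$ is Pareto optimal and $\lambda(T)=\lambda$, then $w(T)-h(\lambda)$, $|z(T)-z(\hat c)|$ and
$\max_{e\in T}|z(e)|$ are at most $\ell^C$.
\end{lemma}

\begin{proof}
1) With overwhelming probability all graphs $\cG_\mu(\ell^2)$ are connected. The edges of $\cG_{\mu(\lambda)}(\ell^2)$
have weight at most $2d\ell^2$, and a minimum spanning tree minimizes the largest weight. This gives the upper bounds,
and $T\subset\cG_\mu(2d\ell^2)$. The number of edges of the last graph with $\mu_ic_i(e)\le\ell^{-2d}$ is binomial with
mean $O(n\ell^{-2})$. It is below $n/2$ with overwhelming probability, which gives the lower bound.

2) We round as in \cite{GRSZ}. Take the face of the spanning tree polytope spanned by the $\lambda$-minimal trees, and
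intersect it with the $d$ hyperplanes on which the cost equals $\hat c-v$. A vertex of the intersection lies on a face
of dimension at most $d$. By (E3) and part 1, some tree $\tilde T$ satisfies
$z_i(\tilde T)\le z_i(\hat c)+2d^2\ell^2$ for all $i$. Since $T$ is not dominated,
$(\gamma-1)z_i(\hat c)\le2d^2\ell^2$ for some $i$.

By \eqref{proj} and part 1 we get $\gamma-1\le\ell^C/n$, so $w(T)-h(\lambda)=(\gamma-1)h(\lambda)\le\ell^C$. Each
$e\in T$ can be replaced in $T$ by an edge of a $\lambda$-minimal tree, so $w(e)\le2d\ell^2+\ell^C$. Finally,
$|z(T)-z(\hat c)|\le(\gamma-1)|z(T)|\le\ell^C$.
\end{proof}

Now fix a deterministic direction $\lambda$, labelled so that $\lambda_d\ge\frac12\max_i\lambda_i\ge\frac12n^{1/d}$. For
$t\le\lambda_d$ the weight $w(e)$ has density $g(t)/n$ at $t$. Given $w(e)=t$, the vector $z'(e)$ is uniform on
$\Delta_t$.

Let $T_\lambda$ be the almost surely unique $\lambda$-minimal tree. Let $b(e)$ be the largest weight on the path of
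$T_\lambda$ joining the ends of $e$. For $e\notin T_\lambda$ define the \emph{excess} $\eps(e)=w(e)-b(e)$. A tree is
minimal exactly when all excesses are non-negative. Hence
\begin{equation}\label{indep}
\begin{array}{c}
\text{given $T_\lambda$ and the weights of its edges, the other weights are independent,}\\
\text{and $w(e)$ has its original law conditioned on $w(e)>b(e)$.}
\end{array}
\end{equation}
When $b(e)\le2d\ell^2$, the conditional probability of $\eps(e)\le x$ is at most $\ell^Cx/n$ for $x\le1$. By Chernoff's
bound, for each $x\in(0,1]$, with overwhelming probability,
\begin{equation}\label{few}
\#\{e\notin T_\lambda:\eps(e)\le x\}\le\ell^C(1+nx).
\end{equation}
The probability bound is uniform in $\lambda$ and $x$. By (E1),
$w(T)-h(\lambda)\ge\sum_{e\in T\setminus T_\lambda}\eps(e)$. So on the event \eqref{few} every tree satisfies
\begin{equation}\label{close}
|T\setminus T_\lambda|\le\ell^C(1+nx)+\frac{w(T)-h(\lambda)}x .
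\end{equation}

For $\lambda=\lambda(r)$, the directions in $Q(r)$ correspond to the unnormalized weights
\[
w^s=w+\frac Dn\,s\cdot z',\qquad s\in[-1,1]^k .
\]
Let $\tilde T$ be minimal for $w^s$, let $e\in\tilde T\setminus T_\lambda$, and take $f$ from (E2). Then
$w^s(e)\le w^s(f)$. On every edge $|w^s-w|\le kD(1+w)/n$. On the event of Lemma \ref{apriori} we therefore have
\begin{equation}\label{swap}
f\in T_\lambda\setminus\tilde T\ \text{ lies on the path of }e,\qquad w(e)-w(f)\le CD\ell^2/n\le\eps_0 .
\end{equation}

\subsection{The region of degenerate directions: Proof of Theorem \ref{crude}}

Let $R$ be twice the bound $\ell^C$ of Lemma \ref{apriori}(2). With overwhelming probability every $\cG_\mu(R)$ has at
most $n\ell^C$ edges. Given this graph, the \emph{rescaled costs} $c_i(e)\max(1,\mu_i/R)$ of its edges are independent
and uniform on $[0,1]$. So Proposition \ref{box} applies to its spanning trees with $m\le n\ell^C$. A Pareto optimal
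tree of $K_n$ that lies in this graph is also Pareto optimal there.

\smallskip
1) In this part the exponents $C$ do not depend on $A_0$. Fix $i$. Choose an $n^{-2}$-net, of size at most $n^C$, in the
set of normalized directions with zero $i$-th coordinate. For $\lambda^\circ$ in the net, $T_{\lambda^\circ}$ is
independent of the $i$-th costs. So with overwhelming probability $|c_i(T_{\lambda^\circ})-n/2|\le n^{2/3}$ on the whole
net.

Let $T$ be Pareto optimal with $\lambda_i(T)\le2\delta$. Replacing this coordinate by zero keeps the normalization. By
Lemma \ref{apriori}, some $\lambda^\circ$ in the net satisfies
$\lambda^\circ\cdot c(T)-h(\lambda^\circ)\le\ell^C+2n\delta$. From \eqref{close} with $x=\sqrt\delta$ we obtain
\[
|c_i(T)-n/2|\le n\ell^C\sqrt\delta .
\]
The tree $T$ lies in a graph $\cG_\mu(R)$ with $\mu_i=1$, in which the $i$-th cost is not rescaled. Apply Proposition
\ref{box} with the interval above for this coordinate, and with $(0,n)$ for $k-1$ other coordinates. After summing over
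$\mu$ and $i$, the expected number of trees in question is at most $n^{2k}\ell^C\sqrt\delta$. This is $o(n^{2k})$ for
large $A_0$, which we now fix.

\smallskip
2) Let $r\in\cR$ and $\lambda=\lambda(r)$. If each coordinate of $r$ changes by a factor in $[e^{-y},e^y]$, then so does
$\lambda_d(r)$, by monotonicity of the normalization. Hence every $\lambda_i$ is constant on $Q(r)$ up to a factor
$1+o(1)$. It follows that, uniformly in $\tilde r$,
\begin{equation}\label{unity}
\sigma\{r\in\cR:\tilde r\in Q(r)\}\le1+o(1),
\end{equation}
with equality if $\tilde r\in(0,1]^k$ and $\min_i\lambda_i(\tilde r)\ge2\delta$.

Let $O_r$ be the overwhelming event on which Lemma \ref{apriori}, the bounds on the sizes of the graphs $\cG_\mu(R)$,
and \eqref{few} with $x=\eps_0$ all hold. On $O_r$, by \eqref{swap}, each $w^s$-minimal tree differs from $T_\lambda$ in
at most $\ell^C$ edges. By \eqref{proj} and Lemma \ref{apriori}, every tree counted by $N(r)$ then lies in
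$\cG_{\mu(\lambda)}(R)$ and satisfies $|z(T)-z(T_\lambda)|\le\ell^C$.

By \eqref{unity}, $\int_\cR N(r)^2\mathbf 1_{O_r}\,d\sigma$ is at most twice the number of ordered pairs of Pareto
optimal trees that lie in a common graph $\cG_\mu(R)$ with at most $n\ell^C$ edges and whose rescaled costs differ by at
most $\ell^C$. Cover $[0,n]^k$ by at most $n^k$ overlapping cubes of side $3\ell^C$, so that each such pair projects into
one cube. Proposition \ref{box} bounds the expected number of pairs by $n^{3k}\ell^C$. Since
$(N-M_n)_+\le N^2/M_n$ and $\sigma(\cR)\le n^C$, assertion 2 holds for large $B_0$. \qed

\subsection{Properties of near ties}

From here to the end of Section \ref{s:local} we fix a sequence $\lambda=\lambda(r_n)$ as in Theorem \ref{local}.
Constants may depend on its limit. The symbols $g,G,\varpi,\rho,\nu,\Gamma,\beta$ refer to the limit, and $g_n,G_n$ refer
to $\lambda$. The sets \eqref{slice} converge to those of the limit, so $g_n\to g$ and $G_n\to G$.

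A \emph{near tie} is an edge $e\notin T_\lambda$ with $\eps(e)\le\eps_0$. List the near ties as $e_j$, $j\in J$, in a
fixed order of the edges of $K_n$. Let $f_j$ be the heaviest edge on the path of $e_j$. For $j\in J$ and $S\subset J$ put
\[
\eps_j=\eps(e_j),\qquad \xi_j=z'(e_j)-z'(f_j),\qquad
T_S=\big(T_\lambda\cup\{e_j:j\in S\}\big)\setminus\{f_j:j\in S\}.
\]

\begin{lemma}\label{product}
With probability at least $1-n^{-1/5}$, the edges $f_j$ are distinct, and every edge $f\ne f_j$ on the path of $e_j$
satisfies $w(e_j)-w(f)>\eps_0$. In this case every $T_S$ is a tree, and every tree of weight at most
$h(\lambda)+\eps_0$ is one of the $T_S$.
\end{lemma}

\begin{proof}
Let $\mathbb G_t$ be the graph of the edges of weight at most $t$. We first show that, with overwhelming probability,
for all $t$ any two distinct components $U,V$ of $\mathbb G_t$ satisfy
\begin{equation}\label{two}
|U||V|\le Cn^{3/2}\ell .
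\end{equation}
Explore the random graph $G(n,p)$ from one or two starting vertices, processing one reached vertex at each step. The
steps at which the other vertices are reached can be generated as independent geometric variables. By Hoeffding's
inequality, with overwhelming probability the number of these variables exceeding $i$ is $n(1-p)^i+O(\sqrt n\,\ell)$
for all $i\le n$. So the union $U$ of the explored components satisfies
\[
1-|U|/n=(1-p)^{|U|}+O(\ell/\sqrt n).
\]
Applying this to $U$, $V$ and $U\cup V$ gives \eqref{two} in $G(n,p)$, uniformly in $p$. Any prescribed number of edges
has probability at least $n^{-2}$ for a suitable $p$. A union bound over the number of edges gives \eqref{two} for all
$t$. As a consequence, the sum of $|U|^2$ over all components but a largest one is at most $\Sigma:=Cn^{7/4}\ell$.

Consider the windows $(i\eps_0,(i+2)\eps_0]$ with $0\le i\eps_0\le2d\ell^2$. For each window form a loopless multigraph.
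Its vertices are the components of $\mathbb G_{i\eps_0}$, and its edges are the edges between them with weight in the
window. Given $\mathbb G_{i\eps_0}$, these edges appear independently with a probability $p_i\le\ell^Cn^{-2}$.

Put $P_i=\sum_{U\ne V}|U|^2|V|^2$, a sum over ordered pairs of components, if \eqref{two} holds at time $i\eps_0$. Put
$P_i=0$ otherwise. Under \eqref{two}, $U$ and $V$ are joined in the window with probability at least $p_i|U||V|/2$. So
the conditional mean number of vertex pairs that become connected in the window is at least $p_iP_i/4$. Each pair is
counted in at most two windows, and hence
\[
\sum_ip_i\,\E P_i\le4n^2 .
\]
Under \eqref{two}, the conditional mean number of cycles of length $m\ge3$ in the multigraph is at most
\[
p_i^m\sum_{U_1,\dots,U_m\text{ distinct}}|U_1|^2\cdots|U_m|^2\le p_i^2P_i\,(2p_i\Sigma)^{m-2},
\]
by induction on $m$, since one of $U_1,U_2$ is not the largest component. The mean number of triples of parallel edges
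is at most $p_i^2P_i\cdot Cp_in^{3/2}\ell$. Summing over $m$ and $i$, we find that with probability
$1-O(\ell^Cn^{-1/4})$ no multigraph contains such a cycle or triple.

Suppose this is so, and that a window contains $w(e_j)$ and $w(f_j)$. The cycle of $T_\lambda+e_j$ projects to a cycle of
the multigraph, which must consist of $e_j$ and $f_j$ alone. A window containing the positive part of
$[w(e_j)-\eps_0,w(e_j)]$ gives the bound for $f\ne f_j$. A window containing $[w(f_j),w(f_j)+\eps_0]$ shows that two near
ties with the same $f_j$ would give three parallel edges.

To see that $T_S$ is a tree, perform the exchanges in decreasing order of $w(f_j)$. No exchange affects the path of a
later one. The last assertion follows from (E1), because all the differences $w(e)-w(f)$ there are non-negative.
\end{proof}

The event of Lemma \ref{product} is determined by the weights. On this event the $\xi_j$ are independent given the
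weights. We put
\[
\theta=\frac{\beta n}\ell,\qquad x_j=\theta\eps_j,\qquad Y_j=(\xi_j,x_j)\in\R^d,\qquad \eta=e^{-\ell^{1/3}} .
\]
Fix $0<t_1<t_2$ with $\varpi([t_1,t_2])>0$, and call $j$ \emph{regular} if $t_1\le b(e_j)\le t_2$. There is a constant
$R_0$ such that, given the weights, every regular $\xi_j$ has $|\xi_j|\le R_0$ and a density at most $R_0$.

\begin{lemma}\label{lln}
There is a typical event on which the following holds.\\
a) For $L=D$ and $L=\ell$, uniformly on the event,
\[
\frac1L\sum_{j\in J}\delta_{(\xi_j,\,n\eps_j/L)}\ \longrightarrow\ \rho\,\nu(d\xi)\,dx\quad\text{on }\R^k\times[0,\infty),
\]
in the sense of weak convergence of the finite measures obtained by multiplying by $(1+|\xi|)^5(1+x)^{-2}$.\\
b) $|J|\le\ell^4$, all $w(e_j)\le\ell^{1/8}$, and at least $\kappa\ell^{5/4}$ regular $j$ have
$\ell^{1/4}<x_j\le2\ell^{1/4}$.\\
c) For every $j$, the cell of the grid $\eta\mathbb Z^k$ that contains $z'(e_j)$ lies in $\Delta_{w(e_j)}$.\\
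Moreover, with probability at least $1-n^{-\kappa}$:\\
d) For every $\omega\in\R^d$ with $1\le|\omega|\le e^{\ell^{3/4}}$, at least $\kappa\ell$ regular $j$ satisfy $x_j\le1$
and $\cos(\omega\cdot Y_j)\le1-\kappa$.
\end{lemma}

\begin{proof}
Let $\varpi_n$ be the empirical distribution of $b(e)$ over all edges of $K_n$. Then $\varpi_n([0,t])$ is the
proportion of vertex pairs connected in $\mathbb G_t$. We use the following known fact \cite{BJR}. If $np\to a>0$ and
$\epsilon>0$, then outside an event of exponentially small probability the largest component of $G(n,p)$ has size within
$\epsilon n$ of $q(a)n$, and all others have size at most $\epsilon n$. So $\varpi_n$ lies in any given weak
neighbourhood of $\varpi$ with overwhelming probability.

Next fix $A$, and let $t\le2d\ell^2$ be an integer exceeding a large constant. Since $G_n(t)\ge t/2$, the probability
that some set of between $nt^{-A}$ and $n/2$ vertices has no outgoing edge in $\mathbb G_t$ is at most
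$\sum_{m\ge nt^{-A}}(et^Ae^{-t/4})^m$. If there is no such set, the largest component misses at most $nt^{-A}$
vertices. Together with Lemma \ref{apriori}, this shows that each moment of $\varpi_n$ is bounded with overwhelming
probability.

Condition on $T_\lambda$ and its weights. For $e\notin T_\lambda$ let $\xi(e)$ be $z'(e)$ minus a fresh uniform point of
$\Delta_{b(e)}$. On the event of Lemma \ref{product}, given all weights, the $\xi(e_j)$ have the same joint law as the
$\xi_j$. So in a) and d) we may use the $\xi(e)$. By \eqref{indep} the pairs $(\xi(e),\eps(e))$ are independent, and
$n\eps(e)$ has density
\begin{equation}\label{dens}
(1+o(1))\,n^{-2}g_n\big(b(e)+x/n\big),\qquad 0\le x\le\ell^3 .
\end{equation}

Let $\phi$ be continuous with $|\phi|\le C(1+|\xi|)^5(1+x)^{-2}$. By \eqref{dens} and the properties of $\varpi_n$, the
conditional mean of $L^{-1}\sum_j\phi(\xi(e_j),n\eps_j/L)$ is, with overwhelming probability, arbitrarily close to
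$\rho\iint\phi\,d\nu\,dx$. For every $m$, the $m$-th absolute moments of the independent terms of $\sum_j\phi$, indexed
by the edges $e\notin T_\lambda$, add up to $O(L)$. By Rosenthal's inequality, a fixed deviation of the normalized sum
from its mean has probability $O(L^{-A})$ for every $A$. A diagonal argument over a countable convergence-determining
family of functions gives a).

By \eqref{dens}, the mean of $|J|$ is $O(\ell^3)$, and the mean number of regular indices in b) is of order
$\ell^{5/4}$. The mean number of near ties of weight above $\ell^{1/8}$ is $O(\ell^{-A})$ for every $A$. The inequalities
of Chernoff and Markov give b).

The pair $(z'(e),w(e))$ has conditional density at most $2/n$. The cells meeting the boundary of a relevant $\Delta_t$
have total volume at most $\eta\ell^C$. So c) fails with probability at most $\eta\ell^C$.

Finally, at least $\kappa n^2$ edges have $b(e)\in[t_1,t_2]$. Each of them has $\theta\eps(e)\le1$ with probability of
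order $\ell/n^2$. Given this, $(\xi(e),\theta\eps(e))$ has a bounded density on a bounded set. For $|\omega|\ge1$ and
small $\kappa$, the cosine is then at most $1-2\kappa$ with probability at least $1/2$. By Chernoff's bound, d) with
$1-2\kappa$ in place of $1-\kappa$ fails for a given $\omega$ with probability at most a negative power of $n$. A net of
small constant mesh in the range of $\omega$ has $n^{o(1)}$ points. A union bound proves d).
\end{proof}

\subsection{The Poisson limit for the costs of the trees $T_S$}

Put $\theta_i=\theta\alpha_i$ for $i\le k$, and
\[
\Theta=\theta_1\cdots\theta_k=n^{k+o(1)},\qquad \mathsf M=\mathrm{diag}(\theta_1,\dots,\theta_k,1).
\]
We describe a cost vector by its \emph{position} $X=z'-z'(T_\lambda)$ and its \emph{height} $H=\theta(w-h(\lambda))$. For
the tree $T_S$ these are
\[
(X_S,H_S)=Y_S=\sum_{j\in S}Y_j .
\]
Note that $\theta(z_d-z_d(T_\lambda))=H-\sum_i\theta_iX_i$. So in the coordinates $(v,u)=\mathsf M(X,H)$, or in any
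translate of them, $(\tilde v,\tilde u)$ dominates $(v,u)$ if and only if
\begin{equation}\label{order}
\tilde v_i\le v_i\quad(i\le k),\qquad \tilde u-\sum_i\tilde v_i\le u-\sum_iv_i .
\end{equation}

Let $\cC$ be the $\sigma$-field generated by all weights, the vectors $z'(f_j)$, and the cells in Lemma \ref{lln}(c).
When c) and the event of Lemma \ref{product} hold, we have $\xi_j=\bar\xi_j+\eta U_j$. Here $\bar\xi_j$ is
$\cC$-measurable, and given $\cC$ the $U_j$ are independent and uniform on $[0,1]^k$. Put $\bar Y_j=(\bar\xi_j,x_j)$,
$\bar Y_S=\sum_{j\in S}\bar Y_j$ and $J_0=\{j:x_j\le\ell^{1/4}\}$.

By Lemmas \ref{product} and \ref{lln} and Markov's inequality, there is a typical event $\Omega\in\cC$ with the following
properties. The event of Lemma \ref{product} and assertions b), c) hold on $\Omega$. Assertion d) fails with conditional
probability at most $n^{-\kappa}$. In the sense of a),
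\begin{equation}\label{emp}
\frac1\ell\sum_{j\in J_0}\delta_{\bar Y_j}\ \longrightarrow\ \frac{6k}{\pi^2}\,\nu(d\xi)\,dx .
\end{equation}
We write $\E_\cC$ and $\PP_\cC$ for conditioning on $\cC$. All conditional estimates below are uniform on $\Omega$.

We first choose the change of measure. For $\tau\in\R^d$ near $\tau^\circ=(0,\dots,0,1)$ put
\[
K(\tau)=\sum_{j\in J_0}\ln\big(1+e^{-\tau\cdot\bar Y_j}\big),\qquad p_j=\frac1{1+e^{\tau\cdot\bar Y_j}} .
\]
If each $j\in J_0$ is put into $S$ independently with probability $p_j$, then $\bar Y_S$ has mean $-\nabla K(\tau)$ and
covariance $\nabla^2K(\tau)$.

\begin{lemma}[Choice of the tilt]\label{tilt}
On $\Omega$, for every $\zeta\in\mathbb Z^k$ with $|\zeta|\le\ell^{2/3}$ there are $\tau=\tau^\circ+o(1)$ and
$H_\zeta=(k/2+o(1))\ell$ such that, with $y_0=(\zeta,H_\zeta)$,
\begin{equation}\label{saddle}
-\nabla K(\tau)=y_0,\qquad W:=e^{K(\tau)+\tau\cdot y_0}=\Theta\,\det\big(2\pi\nabla^2K(\tau)\big)^{1/2}.
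\end{equation}
The eigenvalues of $\nabla^2K(\tau)$ are of order $\ell$, and $\sum_{j\in J_0}p_j|\bar Y_j|^3=O(\ell)$.
\end{lemma}

\begin{proof}
Near $\tau^\circ$, the summands of $K$, their derivatives up to order three, and the terms $p_j|\bar Y_j|^3$ are bounded by
$C(1+|\bar\xi_j|)^5(1+x_j)^{-2}$. By \eqref{emp}, $K/\ell$ converges uniformly near $\tau^\circ$, with two derivatives, to
\[
K_\infty(\tau)=\frac{6k}{\pi^2}\int\!\!\int_0^\infty\ln\big(1+e^{-\tau'\cdot\xi-\tau_dx}\big)\,dx\,\nu(d\xi).
\]
The Hessian of $K_\infty$ is positive definite, and $K_\infty(0,\tau_d)=k/(2\tau_d)$. The continuous map
\[
\tau\mapsto\frac1\ell\Big(-(\nabla K)',\ K-\tau\cdot\nabla K-\tfrac12\ln\det(2\pi\nabla^2K)\Big)
\]
converges uniformly to $\big(-(\nabla K_\infty)',\,K_\infty-\tau\cdot\nabla K_\infty\big)$. At $\tau^\circ$ the limit map
equals $(0,k)$, by the symmetry of $\nu$, and it has the invertible derivative $-\nabla^2K_\infty(\tau^\circ)$. The value
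required by \eqref{saddle} is $\ell^{-1}(\zeta,\ln\Theta)=(0,k)+o(1)$. By Brouwer's theorem it is attained at some
$\tau=\tau^\circ+o(1)$.
\end{proof}

We choose $\tau$ and $H_\zeta$ as measurable functions of $(\bar Y_j)_{j\in J_0}$ alone, with arbitrary fixed values if
there is no solution. The next lemma is the main step of the proof.

\begin{lemma}[Factorial moments]\label{moments}
Fix $m\ge1$, $R>0$ and $\phi_1,\dots,\phi_m\in C_c^\infty(\R^d)$. Let $J_*$ be $J$ or $J_0$, and let $\zeta,\tau,y_0$ be as
in Lemma \ref{tilt}. Uniformly over $y_1,\dots,y_m\in[-R,R]^k\times[-\ell^{2/5},\ell^{2/5}]$,
\begin{equation}\label{fact}
\E_\cC\sum_{\substack{S_1,\dots,S_m\subset J_*\\ \text{distinct}}}\ \prod_{i=1}^m\phi_i\big(\mathsf M(Y_{S_i}-y_0-y_i)\big)
=e^{\tau\cdot(y_1+\dots+y_m)}\Big(\prod_{i=1}^ma(\phi_i,y_i)+O(\eta^{1/2})\Big).
\end{equation}
Here $a(\phi,y)$ is $\cC$-measurable, does not depend on $m$, and satisfies
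$a(\phi,y)=\int\phi(v,u)e^u\,dv\,du+o(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: counting.} Since $|Y_S-\bar Y_S|\le\ell^4\eta$, only sets in
\[
\cS=\big\{S\subset J_*:\ |\bar Y_S'-\zeta|\le R+1,\ |H_S-H_\zeta|\le2\ell^{2/5}\big\}
\]
contribute to the sums in this proof. The empty set is not in $\cS$. Let $\mathbf P$ be the product measure on subsets of
$J_*$ with the probabilities $p_j$. By Lemma \ref{lln}(b),
\begin{equation}\label{high}
\sum_{j\notin J_0}e^{-\tau\cdot\bar Y_j}=o(1).
\end{equation}
Therefore $\mathbf P(S)=(1+o(1))W^{-1}e^{-\tau\cdot(\bar Y_S-y_0)}$. On $\cS$ this is $\Theta^{-1}e^{O(\ell^{2/5})}$, and so
$|\cS|\le\Theta e^{O(\ell^{2/5})}$.

Call a tuple $(S_1,\dots,S_m)$ \emph{generic} if each of the $2^m$ membership patterns occurs for at least two indices
$j$. A generic tuple consists of distinct sets. At least $\kappa\ell$ of the $p_j$ lie in $[\kappa,1-\kappa]$, so the
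non-generic tuples have $\mathbf P^{\otimes m}$-measure at most $n^{-\kappa}$, with $\kappa$ depending on $m$. Hence
\begin{equation}\label{nongen}
\#\{\text{non-generic tuples in }\cS^m\}\le\Theta^mn^{-\kappa}.
\end{equation}

\emph{Step 2: non-generic tuples.} Take a non-generic tuple of distinct sets in $\cS$ whose indicator vectors have rank
$l$, and choose a basis among them. The basis is itself a non-generic tuple. This is clear if $l=m$. If the basis were
generic, every $0/1$ vector in its span would have all coefficients in $\{0,1\}$, at most one of them non-zero. This is
impossible for $l<m$.

An $l$-dimensional space contains at most $2^l$ vectors with entries $0,1$. By \eqref{nongen} with $l$ in place of $m$,
there are thus $O(\Theta^ln^{-\kappa})$ tuples of this kind. The basis has an $l\times l$ minor of absolute value at least
$1$, so its $l$ positions have a joint conditional density at most $\eta^{-kl}$. Each position must lie in a set of
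volume $O(1/\Theta)$. Since $\eta=n^{-o(1)}$, the non-generic tuples contribute $O(n^{-\kappa})$ to the left side of
\eqref{fact}.

\emph{Step 3: smoothing.} Put $\eta_1=e^{-\ell^{2/3}}$. Fix a smooth compactly supported probability density $\chi$ on
$\R^k$, and define
\[
\tilde\phi_i(Y)=\int\phi_i\big(\mathsf M(Y+(\eta_1V,0))\big)\chi(V)\,dV,\qquad
\Lambda_i=\sum_{S\subset J_*}\tilde\phi_i(Y_S-y_0-y_i).
\]
Then $|\tilde\phi_i|\le C\eta_1^{-k}/\Theta$. So $|\Lambda_i|\le n^{o(1)}$, and by \eqref{nongen} the non-generic tuples
contribute $O(n^{-\kappa})$ to $\prod_i\Lambda_i$.

In a generic tuple, each $S_i$ has two indices that belong to no other set of the tuple. Condition also on all $U_j$
except these $2m$. The positions $X_{S_i}$ become independent. Their densities are at most $\eta^{-k}$ and have Lipschitz
constant at most $C\eta^{-k-1}$. Replacing each $\phi_i\circ\mathsf M$ by $\tilde\phi_i$ therefore changes the mean of the
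product by $O(\eta_1\eta^{-km-1}\Theta^{-m})$. Summing over $\cS^m$, we find that the left side of \eqref{fact} equals
\begin{equation}\label{smooth}
\E_\cC\prod_i\Lambda_i+O(\eta_1^{1/2}).
\end{equation}

\emph{Step 4: the local limit theorem.} We drop the index $i$. Put
\[
F(\omega)=\int e^{(\tau-\mathrm i\omega)\cdot Y}\tilde\phi(Y)\,dY,\qquad
\Psi(\omega)=\sum_{S\subset J_*}e^{(\mathrm i\omega-\tau)\cdot(Y_S-y_0)},
\]
and define $\bar\Psi$ in the same way from the $\bar Y_S$. By Fourier inversion,
\begin{equation}\label{inv}
e^{-\tau\cdot y}\Lambda=(2\pi)^{-d}\int F(\omega)e^{-\mathrm i\omega\cdot y}\Psi(\omega)\,d\omega .
\end{equation}
The function $F$ is a product of transforms of $\phi\circ\mathsf M$ and of the rescaled density $\chi$. Hence
\[
\Theta|F(\omega)|\le C(1+|\omega_d|)^{-2}(1+\eta_1|\omega'|)^{-d},
\]
and $\Theta F(\omega)\to\int\phi\, e^u\,dv\,du$ as $n\to\infty$ and $\omega\to0$. Also
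$|\Psi(\omega)|\le\Psi(0)=(1+o(1))W\le\Theta\ell^C$. So the frequencies $|\omega|>e^{\ell^{3/4}}$ contribute $O(\eta)$ to
\eqref{inv}.

The sum $\Psi$ factorizes over $j$, and $|1-p+pe^{\mathrm it}|\le e^{-p(1-p)(1-\cos t)}$. On the event of Lemma
\ref{lln}(d) this gives $|\Psi(\omega)|\le Wn^{-\kappa}$ for $1\le|\omega|\le e^{\ell^{3/4}}$. These frequencies also
contribute $O(\eta)$. For $|\omega|\le1$ we have $|\Psi-\bar\Psi|\le C\ell^4\eta W$. Thus on that event
\[
e^{-\tau\cdot y}\Lambda=a(\phi,y)+O(\eta^{1/2}),\qquad
a(\phi,y):=(2\pi)^{-d}\int_{|\omega|\le1}F(\omega)e^{-\mathrm i\omega\cdot y}\bar\Psi(\omega)\,d\omega .
\]

By \eqref{saddle} and \eqref{high}, $\bar\Psi/W$ is $1+o(1)$ times the characteristic function of a centred sum of
independent vectors with covariance $\nabla^2K(\tau)$. By Lemma \ref{tilt}, Lyapunov's condition holds for this sum. For
$|\omega|\le1$ the characteristic function has modulus at most $e^{-\kappa\ell|\omega|^2}$; this follows from
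\eqref{emp}, using only the $j$ with $|\bar Y_j|\le1/d$. Substitute $\omega=\tilde\omega/\sqrt\ell$ and recall that
$|y|=o(\sqrt\ell)$. Dominated convergence gives
\[
a(\phi,y)=\frac{W}{\Theta\det(2\pi\nabla^2K(\tau))^{1/2}}\Big(\int\phi\, e^u\,dv\,du+o(1)\Big),
\]
and the first factor is $1$ by \eqref{saddle}. The failure of d) contributes $O(n^{-\kappa})$ to \eqref{smooth}. Since
$e^{\tau\cdot y_i}=e^{O(\ell^{2/5})}$, all errors are absorbed in the error term of \eqref{fact}.
\end{proof}

We record a consequence. Fix a non-zero $\phi\ge0$ in $C_c^\infty(\R^d)$. Let $|y'|\le R$ and $0\le y_d\le6\ell^{1/4}$, and put
$Z=\sum_{S\subset J_*}\phi(\mathsf M(Y_S-y_0-y))$ and $I=e^{\tau\cdot y}$. Then $I^8\eta^{1/2}\to0$. By \eqref{fact}, up to
an error $o(1)$, $\E_\cC(Z-Ia(\phi,y))^8$ is the sum of $\prod_BIa(\phi^{|B|},y)$ over the partitions of
$\{1,\dots,8\}$ into blocks $B$ of size at least two. This sum is $O(I^4)$. Hence
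\begin{equation}\label{void}
\PP_\cC(Z=0)\le CI^{-4},\qquad \E_\cC Z^2\le CI^2 .
\end{equation}

Let $\mathbb L=\prod_i\theta_i^{-1}\mathbb Z$. For $X\in\mathbb L\cap(\zeta+[0,1)^k)$ let $V_X$ be the number of non-empty
$S\subset J$ such that
\[
0\le\theta_i(X_{S,i}-X_i)<1\quad(i\le k),\qquad H_S\le H_\zeta+5\ell^{1/4},
\]
and $T_S$ is not dominated by any other $T_{\tilde S}$ with $\tilde S\ne\emptyset$.

\begin{lemma}\label{columns}
Uniformly in $|\zeta|\le\ell^{2/3}$,
\[
\E_\cC\Big|\,\Theta^{-1}\sum_{X\in\mathbb L\cap(\zeta+[0,1)^k)}V_X-1\Big|\to0 .
\]
\end{lemma}

\begin{proof}
We argue along arbitrary sequences of $\zeta$, $X$ and outcomes in $\Omega$. Let $\mathcal P_X$ be the point process
$\{\mathsf M(Y_S-(X,H_\zeta)):S\ne\emptyset\}$. By Lemma \ref{moments}, the joint moments of its smooth linear statistics
converge to those of the Poisson process $\mathcal P$ with intensity $e^u\,dv\,du$. These moments determine the limit
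law, so $\mathcal P_X$ converges to $\mathcal P$ in distribution. If $\max_i\theta_i|X_i-\tilde X_i|\to\infty$, the same
lemma shows that $\mathcal P_X$ and $\mathcal P_{\tilde X}$ converge jointly to independent copies of $\mathcal P$.

By \eqref{order}, the set of points dominating $(v,u)$ has intensity measure $e^u$. So the number $V$ of Pareto optimal
points of $\mathcal P$ in the column $[0,1)^k\times\R$ has mean
\[
\E V=\int_{\R}e^ue^{-e^u}du=1 .
\]

It remains to control high and low points. Suppose that an undominated point of $\mathcal P_X$ lies in
$[0,1)^k\times[i,i+1]$. Then $[-1,0]^k\times[i-2k-1,i-2k]$ contains no point. By \eqref{void} and the Cauchy--Schwarz
inequality, the mean number of such undominated points is at most $Ce^{-i/2}$ for $0\le i\le5\ell^{1/4}$. So the points
above a level $U$ contribute $O(e^{-U/2})$ to $\E_\cC V_X$.

Fix $U$, and let $\tilde U>U$. Consider the points with $u<-\tilde U$ that could dominate a point of
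$[0,1)^k\times(-\infty,U]$. They include the points of the column with $u<-\tilde U$. They satisfy $|v|\le C|u|$, and
$|u|\le H_\zeta\le C\ell$. By Lemma \ref{moments} with $m=1$, the mean number of those with $u\ge-\ell^{2/5}$ is
$O(\tilde U^ke^{-\tilde U/2})$. For $u<-\ell^{2/5}$, the formula for $\mathbf P(S)$ in Step 1 leaves at most
$CWe^{-\ell^{2/5}/2}$ candidate sets $S$. Each is non-empty, and so has $|v|\le C\ell$ with probability at most
$C\ell^k\eta^{-k}/\Theta$. Their mean number is therefore $o(1)$.

The number of points of the column with $-\tilde U\le u\le U$ that are not dominated by a point with $u\ge-\tilde U$
depends only on a bounded window. It is almost surely continuous at $\mathcal P$, and for $\mathcal P_X$ its second moment
is bounded. Let $n\to\infty$, then $\tilde U\to\infty$, then $U\to\infty$. We obtain that $V_X\to V$ in distribution and
$\E_\cC V_X\to1$. We also obtain that $V_X$ and $V_{\tilde X}$ are asymptotically independent for all but a vanishing
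proportion of pairs. The $V_X$ are thus uniformly integrable, and the sum has $(1+o(1))\Theta$ terms. The lemma follows
by truncation and Chebyshev's inequality.
\end{proof}

The last lemma excludes Pareto optimal trees of larger height.

\begin{lemma}\label{cover}
The following event is typical. For all $\zeta\in\mathbb Z^k$ with $|\zeta|\le\ell^{2/3}$ and all $X\in\R^k$ with
$|X-\zeta|\le2$, there is $S\subset J$ with
\[
0<\theta_i(X_i-X_{S,i})<2\quad(i\le k),\qquad H_S\le H_\zeta+4\ell^{1/4}.
\]
On this event every tree with position $X$ and height above $H_\zeta+5\ell^{1/4}$ is dominated.
\end{lemma}

\begin{proof}
There are at most $\ell^C$ values of $\zeta$, so we may fix one. Call a point $X$ with $|X-\zeta|\le R_0+3$ a \emph{hole}
if no $S\subset J_0$ satisfies both $0<\theta_i(X_i-X_{S,i})<1$ for all $i$ and $H_S\le H_\zeta+\ell^{1/4}+1$. By
\eqref{void} with $J_*=J_0$, on $\Omega$ a given point is a hole with conditional probability at most
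$Ce^{-2\ell^{1/4}}$. By Markov's inequality, the holes typically have total volume at most $1/(2R_0)$.

The set of holes is determined by the weights and the costs of the edges $e_j,f_j$ with $j\in J_0$. Condition on these
data only. By Lemma \ref{lln}(b), typically at least $\kappa\ell^{5/4}$ regular indices $j\notin J_0$ have
$x_j\le2\ell^{1/4}$. Their vectors $\xi_j$ are conditionally independent, with densities at most $R_0$. For
$X\in\mathbb L$ with $|X-\zeta|\le3$, the probability that all the points $X-\xi_j$ are holes is at most
$2^{-\kappa\ell^{5/4}}$.

There are at most $n^C$ such $X$. So typically each of them has an index $j$ for which $X-\xi_j$ is not a hole, and we add
$j$ to the corresponding subset of $J_0$. A general $X$ is rounded down to $\mathbb L$. The last assertion follows from
\eqref{order}.
\end{proof}

\subsection{The region of non-degenerate directions: Proof of Theorem \ref{local}}\label{s:local}

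We work on the intersection of $\Omega$ with the event of Lemma \ref{apriori} and the typical events of Lemmas \ref{lln}
and \ref{cover}. We show that, up to a negligible boundary layer, $N(r)$ counts the Pareto optimal trees with position in
the parallelepiped
\[
\Pi=D\,\Gamma\,[-1,1]^k .
\]

Let $s\in[-1,1]^k$, and let $h_s$ be the minimum of $w^s$ over all trees. By \eqref{swap} and Lemma \ref{product}, each
$w^s$-minimal tree is some $T_S$. Since
\[
w^s(T_S)-w^s(T_\lambda)=\frac Dn\sum_{j\in S}\Big(\frac{n\eps_j}D+s\cdot\xi_j\Big),
\]
this $S$ contains all indices with a negative term and none with a positive term. We apply Lemma \ref{lln}(a) with $L=D$.
The limit measure gives no mass to the hyperplanes $x+s\cdot\xi=0$, and $\nu$ is symmetric. So, uniformly in $s$,
\begin{equation}\label{quad}
X_S=D\big(-\Gamma s+o(1)\big),\qquad w^s(T_\lambda)-h_s=\frac{D^2}n\Big(\frac12\,s\cdot\Gamma s+o(1)\Big).
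\end{equation}
Fix $\epsilon\in(0,1)$.

\smallskip
\emph{Upper bound.} Let $T$ be counted by $N(r)$. By \eqref{proj} and \eqref{quad}, the position of $\hat c$ is within
$o(D)$ of $\Pi$, and its height is non-negative. Lemma \ref{cover} gives a tree $T_S$ with $z_i(T_S)<z_i(\hat c)$ for
$i\le k$ and $z_d(T_S)\le z_d(\hat c)+C\ell^2/n$. This tree does not dominate $T$, so
$(\gamma-1)z_d(\hat c)\le C\ell^2/n$. By Lemma \ref{apriori}(1), $|z(T)-z(\hat c)|\le\ell^C/n$.

Thus the position of $T$ lies in $(1+\epsilon)\Pi$. By Lemma \ref{cover}, the height of $T$ is at most
$H_\zeta+5\ell^{1/4}<\theta\eps_0$ for every $\zeta$ within distance $2$ of its position. By Lemma \ref{product}, $T$ is
either $T_\lambda$ or is counted by some $V_X$. Hence
\begin{equation}\label{up}
N(r)\le1+\sum_{X\in\mathbb L\cap(1+2\epsilon)\Pi}V_X .
\end{equation}

\smallskip
\emph{Lower bound.} Let $T=T_S$ be counted by $V_X$, where $X\in(1-\epsilon)\Pi$ and $|X|\ge1$. Its height is $O(\ell)$, so
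by Lemma \ref{product} any tree dominating it is some $T_{\tilde S}$. The case $\tilde S=\emptyset$ is excluded by
\eqref{order}, because $|X|\ge1$. So $T$ is Pareto optimal.

Write $X_S=-D\Gamma s_0$, where $|s_0|\le1-\epsilon/2$. By \eqref{quad}, uniformly in $s\in[-1,1]^k$,
\[
w^s(T)-h_s=w(T)-h(\lambda)+\frac{D^2}{2n}\Big((s-s_0)\cdot\Gamma(s-s_0)-s_0\cdot\Gamma s_0+o(1)\Big).
\]
This quantity is $O(\ell^2/n)$. Also $h_s=h(\lambda)(1+O(\ell^C/n))$, because all $\alpha_i\ge\delta$. Therefore
$w^s(T)/h_s$ is strictly larger on the boundary of the cube than at $s_0$.

Since $h$ is concave, the sublevel sets of $\tilde\lambda\mapsto\tilde\lambda\cdot c(T)/h(\tilde\lambda)$ are convex cones.
So every minimizing direction corresponds to a point of the cube, and $T$ is counted by $N(r)$. Hence
\begin{equation}\label{down}
N(r)\ge\sum_{X\in\mathbb L\cap(1-\epsilon)\Pi,\ |X|\ge1}V_X .
\end{equation}

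\smallskip
Since $D\to\infty$, the regions in \eqref{up} and \eqref{down} can be approximated from outside and inside by unions of
unit cubes, with relative error $o(1)$ in volume. Apply Lemma \ref{columns} to each cube, and then let $\epsilon\to0$.
This shows that the expectation of $|N(r)/(\Theta\,\mathrm{vol}\,\Pi)-1|$ over our typical event tends to zero. Here
\[
\Theta\,\mathrm{vol}\,\Pi=(2Dn/\ell)^k\alpha_1\cdots\alpha_k\,\beta^k\det\Gamma .
\]
The ratio $M_n/(\The```

(continued)

```latex
ta\,\mathrm{vol}\,\Pi)$ lies between $1$ and $\ell^C$. So truncation at $M_n$ preserves this
convergence, and it makes the complement of the typical event negligible. \qed

\subsection{Summation over the directions: Proof of Theorem \ref{main}}

Let $\cR_0=\{r\in(0,\frac12]^k:\min_i\lambda_i(r)\ge\ell\}$. We first compute the constants \eqref{const} for the limit
$(\infty,\dots,\infty)$, which is the only limit of sequences in $\cR_0$. In this case $\Delta_t$ is a simplex,
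$g(t)=t^k/k!$ and $G(t)=t^d/d!$. The substitution $q=q(G(t))$, that is $G(t)=q^{-1}\ln\frac1{1-q}$, gives
\[
\int t^{sd}\,\varpi(dt)=2\,(d!)^s\,\cI(s).
\]
A uniform point of $\Delta_t$ has covariance $t^2P/(d(d+1))$, where
$P=\mathrm{Id}_k-d^{-1}\mathbf 1\mathbf 1^{\mathsf T}$ and $\det P=1/d$. Therefore
\[
\rho=\frac{(d!)^{1-1/d}}{k!}\,\cI\Big(1-\frac1d\Big),\qquad
\Gamma=\frac{(d!)^{1+1/d}}{(d+1)!}\,\cI\Big(1+\frac1d\Big)P,
\]
and
\begin{equation}\label{bulk}
\beta^k\det\Gamma=\frac{k!}d\,C_d .
\end{equation}

Next we compute the volumes of $\cR$ and $\cR_0$ in the variables $a_i=\ln(1/r_i)$. On $\cR$ we have
\[
d\ln\lambda_d=\ell+\sum_ia_i+O(\ln\ell),
\]
with no error term when all $\lambda_i\ge1$. So both volumes are $(1+o(1))\ell^k$ times the volume of the polytope
\[
\Big\{a\in[0,\infty)^k:\ d\,a_i\le1+\sum_ja_j\ \text{ for all }i\Big\}.
\]
This polytope is the image, under $a_i=y_d-y_i$, of the part of the simplex $\{y\in[0,\infty)^d:\sum y_i=1\}$ on which
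$y_d$ is the largest coordinate. In the coordinates $y_1,\dots,y_k$ that part has volume $1/(d\,k!)$, and the map has
Jacobian $d$. So both $\cR$ and $\cR_0$ have volume $(1+o(1))\ell^k/k!$.

Every sequence in $\cR$ has a subsequence to which Theorem \ref{local} applies. Hence the mean of the ratio in that
theorem is bounded uniformly on $\cR$. Also, uniformly on $\cR_0$, the ratio converges in $L^1$ to \eqref{bulk}. Moreover,
\[
(2Dn/\ell)^k\alpha_1\cdots\alpha_k\;\sigma(dr)=\Big(\frac{n^2}\ell\Big)^k\prod_{i\le k}\alpha_i^2\,da_i ,
\]
where $\alpha_i\le1$, with equality on $\cR_0$. Together with Theorem \ref{crude}(2), this gives
\begin{equation}\label{sector}
n^{-2k}\int_{\cR}N(r)\,\sigma(dr)\to\frac{C_d}d,\qquad n^{-2k}\int_{\cR_0}N(r)\,\sigma(dr)\to\frac{C_d}d
\qquad\text{in }L^1 .
\end{equation}

By the case of equality in \eqref{unity}, the number of Pareto optimal trees for which $\lambda_d(T)$ is a largest
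coordinate and $\min_i\lambda_i(T)\ge2\delta$ is at most $(1+o(1))\int_\cR N\,d\sigma$. By the inequality
\eqref{unity}, the number for which $\lambda_d(T)$ is the unique largest coordinate is at least
$(1-o(1))\int_{\cR_0}N\,d\sigma$. The same holds for each of the $d$ coordinates. Adding these bounds, and using
\eqref{sector} and Theorem \ref{crude}(1), we obtain $n^{-2k}\cN_n\to C_d$ in $L^1$. \qed

\begin{thebibliography}{99}\small

\bibitem{ABL} D. Aldous, C. Bordenave, M. Lelarge, Near-minimal spanning trees: a scaling exponent in probability
models, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).

\bibitem{BaRa} R. R. Bahadur, R. Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960).

\bibitem{BS} O. Barndorff-Nielsen, M. Sobel, On the distribution of the number of admissible points in a vector random
sample, \emph{Theory Probab. Appl.} 11 (1966).

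\bibitem{BRV} R. Beier, H. R\"oglin, B. V\"ocking, The smoothed number of Pareto optimal solutions in bicriteria integer
optimization, \emph{Proc. IPCO} (2007).

\bibitem{BJR} B. Bollob\'as, S. Janson, O. Riordan, The cut metric, random graphs, and branching processes,
\emph{J. Stat. Phys.} 140 (2010).

\bibitem{BCMN} C. Borgs, J. Chayes, S. Mertens, C. Nair, Proof of the local REM conjecture for number partitioning I,
\emph{Random Structures Algorithms} 34 (2009).

\bibitem{BK} A. Bovier, I. Kurkova, Local energy statistics in disordered systems: a proof of the local REM conjecture,
\emph{Comm. Math. Phys.} 263 (2006).

\bibitem{Bru} R. A. Brualdi, Comments on bases in dependence structures, \emph{Bull. Austral. Math. Soc.} 1 (1969).

\bibitem{BR} T. Brunsch, H. R\"oglin, Improved smoothed analysis of multiobjective optimization, \emph{J. ACM} 62 (2015).

\bibitem{Fr} A. Frieze, On the value of a random minimum spanning tree problem, \emph{Discrete Appl. Math.} 10 (1985).

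\bibitem{FT} A. Frieze, T. Tkocz, A randomly weighted minimum spanning tree with a random cost constraint,
\emph{Electron. J. Combin.} 28 (2021).

\bibitem{GM} A. Goldberg, A. Marchetti-Spaccamela, On finding the exact solution of a zero-one knapsack problem,
\emph{Proc. STOC} (1984).

\bibitem{GR} N. Goyal, L. Rademacher, Lower bounds for the average and smoothed number of Pareto optima,
arXiv:1107.3876.

\bibitem{GRSZ} F. Grandoni, R. Ravi, M. Singh, R. Zenklusen, New approaches to multi-objective optimization,
\emph{Math. Program.} 146 (2014).

\bibitem{GKPZ} A. Grigor'yan, Yu. Kondratiev, A. Piatnitski, E. Zhizhina, Pointwise estimates for heat kernels of
convolution type operators, \emph{Proc. London Math. Soc.} 117 (2018).

\bibitem{HR} H. W. Hamacher, G. Ruhe, On spanning tree problems with multiple objectives, \emph{Ann. Oper. Res.} 52
(1994).

\bibitem{Lu} G. S. Lueker, On the average difference between the solutions to linear and integer knapsack problems, in
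\emph{Applied Probability -- Computer Science: The Interface}, Birkh\"auser, 1982.

\bibitem{MO} A. Moitra, R. O'Donnell, Pareto optimal solutions for smoothed analysts, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{Nad} D. Naddef, The Hirsch conjecture is true for $(0,1)$-polytopes, \emph{Math. Program.} 45 (1989).

\bibitem{RT} H. R\"oglin, S.-H. Teng, Smoothed analysis of multiobjective optimization, \emph{Proc. FOCS} (2009).

\end{thebibliography}
\end{document}
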